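\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{op}[thm]{Question}
\newtheorem*{asm*}{Assumptions}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Es}{Es}

\title[Markovian cookie stacks in higher dimensions]{Excited random walks with Markovian cookie stacks in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

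\begin{abstract}
We study a nearest-neighbor walk on $\Z^d$ whose step distribution at a site is set by a finite state Markov chain that advances once per visit to that site. The chains are i.i.d., and the drifts they induce may point in any direction. For $d=1$ such a walk is recurrent for a whole interval of total drifts, and it can be transient with zero speed or have stable fluctuations.

We show that the picture changes in higher dimensions. If the stationary drift is non-zero, the walk is transient. If it is zero, we define a total drift vector $\delta$, which involves the uniform spanning forest, and prove for aperiodic chains and every $d\ge2$ that the walk is transient as soon as $\delta\ne0$. In high dimensions no condition on the drift is needed: the walk is transient in every i.i.d.\ cookie environment with transition probabilities at least $\kappa/d$, once $d$ is large in terms of $\kappa$. If in addition the stacks are Markovian and the averaged first step has no large atoms, we obtain a law of large numbers and an invariance principle with non-degenerate covariance.
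\end{abstract}

\maketitle

\section{Introduction}

Let $\cE=\{\pm e_1,\dots,\pm e_d\}$. A \emph{cookie environment} $\w$ places at each $x\in\Z^d$ a stack $(\w_x(j,\cdot))_{j\ge1}$ of probability vectors on $\cE$, called cookies. The \emph{excited random walk} (ERW) starts at $X_0=0$ and uses up one cookie at each visit:
\[
P_\w(X_{n+1}=X_n+e\mid X_0,\dots,X_n)=\w_{X_n}\big(\#\{j\le n:X_j=X_n\},\,e\big).
\]
The model goes back to \cite{BW03,Zer05} and is surveyed in \cite{KZ13}.

The one-dimensional theory is very detailed. It allows cookies of both signs, and infinite stacks which are periodic \cite{KOS16} or generated by a finite state Markov chain \cite{KP17}. For Markovian stacks two explicit parameters decide recurrence, ballisticity and the type of the limit law \cite{KP17,KMP22}. These results rest on a branching structure of the edge local times which is absent when $d\ge2$.

In higher dimensions the available results use a special form of the cookies. The drifts lie in one half-space \cite{BW03,Zer06,BR07,MPRV12}, or an expansion can be shown to converge \cite{HH12,Hol12}, or the walk is a martingale \cite{CGLL21,Cha23}. Recently the planar rotor walk, a degenerate periodic case, was proved to be recurrent \cite{BP26}. For general Markovian stacks we know of no criterion for transience in any dimension $d\ge2$; see \cite{Kai26} for a recent discussion. This paper gives such a criterion in every dimension, and determines the scaling limit in high dimensions.

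\subsection{Description of the model}

The stacks are always i.i.d., and $P$ denotes the law of the walk averaged over $\w$. We call the walk \emph{transient} if almost surely it visits every site finitely often. Except in Theorem~\ref{th:hd} we work under the following assumptions.

\begin{asm*}[Markovian cookie stacks]
Let $K$ be a transition matrix on a finite set $\mathcal R$, with a unique closed irreducible class and stationary law $\mu$. Let $(R^x_j)_{j\ge1}$, $x\in\Z^d$, be independent Markov chains with matrix $K$ and initial law $\eta$. Then $\w_x(j,e)=p(R^x_j,e)$, where each $p(i,\cdot)$ is a strictly positive probability vector on $\cE$.
\end{asm*}

Put $D(i)=\sum_e p(i,e)e$, $\bar D=\mu D$ and $q(e)=\sum_i\mu(i)p(i,e)$. Let $\varphi:\mathcal R\to\R^d$ solve
\[
(I-K)\varphi=D-\bar D .
\]
A solution exists and is unique up to an additive constant. The model is \emph{critical} if $\bar D=0$, and then $q(e)=q(-e)$. In that case we set
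\[
\mu^e(i')=\frac1{q(e)}\sum_i\mu(i)p(i,e)K(i,i'),\qquad
q^*(e)=\int_{[-\pi,\pi]^d}\frac{q(e)(1-\cos y\cdot e)}{\sum_{e'}q(e')(1-\cos y\cdot e')}\,\frac{dy}{(2\pi)^d},
\]
and define the \emph{total drift}
\begin{equation}\label{delta}
\delta=\eta\varphi-\sum_{e\in\cE}q^*(e)\,\mu^e\varphi\ \in\R^d .
\end{equation}
Here $\mu^e$ is the stationary law of the state following a step $e$, and $q^*$ is the law of the edge leaving a site in the oriented wired spanning forest with conductances $q$. For bounded stacks $\delta$ is the expected sum of the drifts in a stack.

\subsection{Main results}

The non-critical case is simple.

\begin{thm}\label{th:noncrit}
If $d\ge1$ and $\bar D\ne0$, the expected number of visits to each site is finite. In particular the walk is transient.
\end{thm}

For $d=1$, the criterion of \cite{KP17} says in our notation that a critical walk is recurrent if and only if
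\begin{equation}\label{window}
\mu^{-e_1}\varphi-1\le\eta\varphi\le\mu^{e_1}\varphi+1 .
\end{equation}
In every higher dimension this interval collapses to at most one point.

\begin{thm}\label{th:crit}
Let $d\ge2$ and $\bar D=0$, and let $K$ be aperiodic on its closed class. If $\delta\ne0$, the walk is transient.
\end{thm}

In high dimensions we can remove every condition on the drift, and the Markovian structure as well.

\begin{thm}\label{th:hd}
For every $\kappa>0$ there is $d_0$ such that the following holds for $d\ge d_0$. If the stacks are i.i.d.\ and $\w_x(j,e)\ge\kappa/d$ for all $x,j,e$, then the walk is transient.
\end{thm}

\begin{thm}\label{th:clt}
For every $\kappa>0$ there are $d_0$ and $\e_0>0$ such that the following holds for $d\ge d_0$. Let the stacks be Markovian, with $p(i,e)\ge\kappa/d$ for all $i,e$ and $P(X_1=e)\le\e_0$ for all $e$. Then there are $v_0\in\R^d$ and a positive definite matrix $\Sigma$ such that $X_n/n\to v_0$ almost surely and, under $P$,
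\[
\Big(\frac{X_{\lfloor nt\rfloor}-ntv_0}{\sqrt n}\Big)_{t\ge0}
\]
converges in law to Brownian motion with covariance $\Sigma$.
\end{thm}

The constants do not depend on $\mathcal R$, $K$ or $\eta$, and individual cookies may have drifts of order one. The condition on $X_1$ is automatic for large $d$ if $p\le1/(\kappa d)$, or if the law of the first cookie is invariant under permutations of the coordinates. Theorem~\ref{th:clt} covers both $v_0=0$ and $v_0\neq0$. It implies that $X_n\cdot\ell\to\infty$ with positive probability if and only if $v_0\cdot\ell>0$. Thus neither directional transience with zero speed nor stable fluctuations survive in this regime.

\subsection{An overview of ideas and open questions}

There are three ingredients.

\textit{(1) Cycle popping.} We replace the branching structure by Wilson's cycle popping \cite{Wil96}. If the walk is not transient, popping never stops. Popped cycles have zero displacement, which gives an exact identity for the drift left in the stacks.

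\textit{(2) Local equilibrium.} After many pops the arrows on top of the stacks form a nearly uniform spanning forest. Its mean orientation is a derivative of the tree entropy, computed as in \cite{BP93}. For $d=1$ this entropy has a corner, which accounts for the interval \eqref{window}. For $d\ge2$ it is differentiable, and we are left with $\delta=0$.

\textit{(3) Induction on scales.} Theorems~\ref{th:hd} and \ref{th:clt} use the multiscale strategy of Elboim and Sly \cite{ES22}, developed further in \cite{EGH25,EK26}: a spread-out walk rarely meets its distant past, and it recovers quickly when it does. Bounding the size of dense regions through escape probabilities is an idea of Elboim and Kozma \cite{EK26}, and cut times were used for random environments in \cite{BSZ03}. The walks in \cite{ES22,EGH25,EK26} have lattice symmetries and a small parameter in a fixed dimension. Here the drift is unknown and a revisited site can push the walk almost anywhere. We therefore project onto a fixed number of coordinates, and drive the walks started at all times by one i.i.d.\ sequence. We prove the escape estimate by a last exit argument that tolerates a drift. Special cut times, which we call gates, prevent the walk from following its old trace.

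\subsubsection{Comments and open questions}
The dimension $d_0$ produced by the proof is enormous. In low dimensions our results leave the case $\delta=0$ open.

\begin{op}
Is every walk with Markovian stacks transient for $d\ge3$? Is it recurrent for $d=2$ when the stacks are invariant in law under rotations of the lattice?
\end{op}

\begin{op}
Can aperiodicity be dropped from Theorem~\ref{th:crit}, and the condition on $X_1$ from Theorem~\ref{th:clt}?
\end{op}

\subsection{Examples}

\begin{ex}[Every cookie has mean drift zero]
Let $d=2$ and $\mathcal R=\{1,2\}$. Let the chain switch states with probability $a\in(0,1)$, and let $\eta=\mu$. Take
\[
p(1,\pm e_1)=\tfrac12(s_1\pm b),\qquad p(2,\pm e_1)=\tfrac12(s_2\mp b),\qquad p(i,\pm e_2)=\tfrac12(1-s_i),
\]
where $0<b<s_i<1$. With $s=(s_1+s_2)/2$ one finds
\[
\delta=\Big(s-\frac2\pi\arcsin\sqrt s\Big)\frac{(1-2a)\,b\,(s_1-s_2)}{4as(1-s)}\,e_1 .
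\]
So the walk is transient if $a\ne\frac12$, $s\ne\frac12$ and $s_1\ne s_2$, although each cookie has mean drift zero.
\end{ex}

\begin{ex}[Noisy rotors]
Let $d=2$, $\mathcal R=\cE$, and let $O$ be the rotation by a right angle. Let $K(i,\cdot)$ and $p(i,\cdot)$ be uniform with probability $\e>0$, and otherwise concentrated at $Oi$ and at $i$ respectively. Then
\[
\delta=(1-\e)(I-(1-\e)O)^{-1}\sum_i\eta(i)\,i .
\]
For $0<\e<1$, any non-zero mean of the initial rotor makes the walk transient. For $\e=0$ the walk is recurrent for all $\eta$ close to uniform \cite[Proposition~1.2]{BP26}.
\end{ex}

\subsection{Structure of the paper}
Section~\ref{sec:pop} proves Theorems~\ref{th:noncrit} and \ref{th:crit}. Section~\ref{sec:col} introduces the projected process, states our main estimates for it (Theorem~\ref{th:H}) and deduces Theorem~\ref{th:hd}. The estimates are proved in Sections~\ref{sec:rec} and \ref{sec:ind}, and Theorem~\ref{th:clt} in Section~\ref{sec:clt}. The appendix collects facts about simple random walk.

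\section{The associated popping process}\label{sec:pop}

Given the chains, sample independent \emph{instructions} $\xi^x_j$ with laws $p(R^x_j,\cdot)$. The walk takes the step $\xi^x_j$ on its $j$-th departure from $x$.

Let $\Lambda$ be a cube. Regard the top instruction at each $x\in\Lambda$ as an arrow. If some arrows form a directed cycle in $\Lambda$, of length two or more, we may \emph{pop} it, that is, discard these instructions. An arrow configuration without such cycles is a \emph{forest}. Wilson \cite{Wil96} showed that if one sequence of pops ends in a forest, then every sequence of pops can be extended to one that does, and all of these discard the same instructions. One such sequence is Wilson's algorithm. It runs a walk from each site in turn, popping loops as they form, until the walk leaves $\Lambda$ or meets the forest built so far. Since $p>0$, the number of instructions it reads has finite mean.

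Let $u_\Lambda(x)$ be the number of instructions discarded at $x$, and let $T(x)=\xi^x_{u_\Lambda(x)+1}$. As $\Lambda\uparrow\Z^d$, $u_\Lambda$ increases to a limit $u_\infty$.

\begin{lem}\label{lem:flux}
The walk visits $x$ at most $u_\infty(x)+1$ times. Either $u_\infty$ is a.s.\ finite everywhere or it is a.s.\ infinite everywhere. Moreover,
\begin{equation}\label{flux}
\frac1{|\Lambda|}\sum_{x\in\Lambda}E\Big[T(x)+\varphi\big(R^x_{u_\Lambda(x)+2}\big)-(u_\Lambda(x)+1)\bar D\Big]=\eta\varphi .
\end{equation}
\end{lem}

\begin{proof}
Erasing the loops of the walk in chronological order is a sequence of pops, and what remains is self-avoiding. This gives the first claim. Every direction occurs infinitely often in every stack, and a cycle leaves each site that it enters. So $u_\infty(x)=\infty$ forces the same at all neighbors of $x$, and the second claim follows by ergodicity.

When Wilson's algorithm reads $\xi^x_j$, reveal $R^x_{j+1}$ as well. The vectors
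\[
\xi^x_j+\varphi(R^x_{j+1})-\varphi(R^x_j)-\bar D,
\]
taken in the order of reading, are bounded martingale differences. The algorithm reads $u_\Lambda(x)+1$ instructions at $x$, and the discarded instructions sum to zero over $\Lambda$. Optional stopping gives \eqref{flux}.
\end{proof}

\subsection{Proofs of Theorems~\ref{th:noncrit} and \ref{th:crit}}

\begin{proof}[Proof of Theorem~\ref{th:noncrit}]
By \eqref{flux}, the average of $Eu_\Lambda(x)$ over $\Lambda$ is bounded uniformly in $\Lambda$. For a fixed cube $\Lambda'$, all but $o(|\Lambda|)$ sites satisfy $Eu_\Lambda(x)\ge Eu_{\Lambda'}(0)$. Hence $Eu_\infty(0)<\infty$.
\end{proof}

The critical case rests on two lemmas, which are proved below.

\begin{lem}[Local equilibrium]\label{lem:eq}
Let $K$ be aperiodic on its closed class, and suppose $u_\infty\equiv\infty$. For every $\e>0$ and every $\Lambda$ there are a $\sigma$-field $\mathcal G$ and $\mathcal G$-measurable laws $\nu_x$ on $\mathcal R$ with the following properties. Given $\mathcal G$, the triples
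\[
\big(R^x_{u_\Lambda(x)+1},\,T(x),\,R^x_{u_\Lambda(x)+2}\big),\qquad x\in\Lambda,
\]
are distributed as independent triples with laws $\nu_x(i)p(i,e)K(i,i')$, conditioned on $T$ being a forest. Moreover,
$\limsup_{\Lambda\uparrow\Z^d}|\Lambda|^{-1}\sum_xE|\nu_x-\mu|\le\e$.
\end{lem}

\begin{lem}[Forests]\label{lem:forest}
Let $d\ge2$, $\bar D=0$, $c>0$ and $g:\cE\to\R$. For every $\e>0$ there is $\e'>0$ such that the following holds for all large $\Lambda$. Let $p_x\ge c$ be probability vectors on $\cE$ with $|\Lambda|^{-1}\sum_x|p_x-q|\le\e'$, and let $T$ be a random forest with probability proportional to $\prod_xp_x(T(x))$. Then
\[
\Big|\frac1{|\Lambda|}\sum_{x\in\Lambda}Eg(T(x))-\sum_eq^*(e)g(e)\Big|\le\e .
\]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{th:crit}]
Suppose $u_\infty\equiv\infty$ and put $g(e)=e+\mu^e\varphi$. Given $\mathcal G$, the forest $T$ has weights $p_x=\sum_i\nu_x(i)p(i,\cdot)\ge\min p$. Given $\mathcal G$ and $T$, the mean of $T(x)+\varphi(R^x_{u_\Lambda(x)+2})$ is $g(T(x))+O(|\nu_x-\mu|)$. Apply Lemma~\ref{lem:forest} to each coordinate of $g$, and let $\Lambda\uparrow\Z^d$ and then $\e\downarrow0$. The left side of \eqref{flux} tends to $\sum_eq^*(e)g(e)$. Since $q^*$ is symmetric, this means $\delta=0$. So $\delta\ne0$ forces $u_\infty<\infty$, and the walk is transient.
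\end{proof}

\subsection{Proofs of the lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:eq}]
For $u:\Lambda\to\Z_+$, extended by zero, we have $u_\Lambda=u$ if and only if two conditions hold.
\begin{itemize}
\item[(a)] Among the first $u(x)$ instructions at the sites $x\in\Lambda$, exactly $u(y)$ point to $y$, for each $y\in\Z^d$.
\item[(b)] The next instructions form a forest.
\end{itemize}
Necessity is clear. Conversely, under (a), following the arrows inside the support of $u$ leads to a cycle. Popping it preserves (a) for the instructions that remain. So all of them can be popped, and (b) identifies $u$ with $u_\Lambda$. Note that (a) depends only on the \emph{counts}, that is, on how often each direction occurs among these instructions at each site.

Since $p>0$, we can generate each instruction by declaring it \emph{free} with a fixed probability $c_1>0$, in which case it is uniform on $\cE$, and otherwise drawing it from the residual law. Choose $\ell$ with $|K^\ell(i,\cdot)-\mu|\le\e/2$ for all $i$. The \emph{level $j$ data} of a stack are the counts of its first $j$ instructions and, if $j\ge\ell$, also the following: the states $R_1,\dots,R_{j-\ell+1}$, which of the first $j-\ell$ instructions are free, and the values of the non-free ones among them. Let $\nu^{(j)}$ be the conditional law of $R_{j+1}$ given these data.

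Let $\mathcal G$ be generated by $u_\Lambda$ and the level $u_\Lambda(x)$ data at all $x$. Let $\nu_x$ be $\nu^{(j)}$ for the stack at $x$, evaluated at $j=u_\Lambda(x)$. The first assertion follows from (a), (b) and the independence of the stacks.

Given all the level $j$ data except the counts, the free instructions among the first $j-\ell$ are i.i.d.\ uniform. They are independent of the continuation, by which we mean the last $\ell$ instructions and the states up to $R_{j+1}$. Conditioning on the counts reweights each continuation by a multinomial probability for these free instructions. Its arguments differ from their actual counts by at most $\ell$. By the strong law the actual counts are all $(1+o(1))c_1j/(2d)$, so the ratio of any two weights tends to $1$. Hence $|\nu^{(j)}-\mu|\le\e$ for all $j$ beyond an a.s.\ finite random level. Finally, $u_\Lambda(x)\ge u_{x+\Lambda'}(x)$ whenever $x+\Lambda'\subset\Lambda$, and $u_{\Lambda'}(0)\to\infty$. This proves the second assertion.
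\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:forest}]
The function
\[
F_{p,\Lambda}(\lambda)=\frac1{|\Lambda|}\log\sum_{T\text{ forest}}\ \prod_xp_x(T(x))e^{\lambda g(T(x))}
\]
is convex, and its derivative at $0$ is the average in question. Also $|F_{p,\Lambda}-F_{q,\Lambda}|\le C\e'$. It therefore suffices to show that $F_{q,\Lambda}$ converges pointwise to a function $F$ with $F'(0)=\sum_eq^*(e)g(e)$.

Let $a(e)=q(e)e^{\lambda g(e)}$, with total mass $|a|$. Let $P_a$ be the random walk kernel with step law $a/|a|$, and $P_{a,\Lambda}$ its restriction to $\Lambda$. By the matrix-tree theorem the sum over forests equals $|a|^{|\Lambda|}\det(I-P_{a,\Lambda})$. Expanding the logarithm of the determinant in traces and using dominated convergence,
\[
F(\lambda)=\log|a|-\sum_{j\ge1}\frac{P_a^j(0,0)}j .
\]
Put $\tilde a(e)=\sqrt{a(e)a(-e)}$. A closed path takes equally many steps $e$ and $-e$, so $P_a^j(0,0)=(|\tilde a|/|a|)^jP^j_{\tilde a}(0,0)$. Since $q$ is symmetric, $|\tilde a|/|a|=1-O(\lambda^2)$. Since $d\ge2$, $P_{\tilde a}^j(0,0)\le C/j$. Replacing $a$ by $\tilde a$ thus changes $F$ by at most $C\sum_j\min(1,\lambda^2j)j^{-2}=o(\lambda)$. By Fourier inversion,
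\[
F(\lambda)=\int_{[-\pi,\pi]^d}\log\Big(\sum_e\tilde a(e)(1-\cos y\cdot e)\Big)\frac{dy}{(2\pi)^d}+o(\lambda).
\]
Differentiating at $\lambda=0$ completes the proof.
\end{proof}

\section{The associated column process}\label{sec:col}

In Sections~\ref{sec:col}--\ref{sec:ind} we assume only that the stacks are i.i.d.\ with $\w\ge\kappa/d$. Let $k$ be a sufficiently large absolute constant, divisible by $200$, and put
\[
\gamma=10^{-4},\qquad \alpha=k/20,\qquad\theta=k/100 .
\]
Constants $c,C$ may depend on $k$ and $\kappa$, but not on $d$ or on the law of the environment. We write $|\cdot|$ for the $\ell^1$ norm, $B(z,s)$ for its closed balls, and $\|\cdot\|$ for the Euclidean norm. Distances are in $\ell^1$ unless stated otherwise. We omit integer parts where this is harmless.

\subsection{Projections}

Let $\Pi:\Z^d\to\Z^k$ be linear, with each $\Pi e_i$ equal to zero or a unit vector. We call $\Pi$ \emph{$n_*$-admissible} if
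\begin{itemize}
\item[(P1)] each unit vector of $\Z^k$ is the image of at least $d/(2k)$ elements of $\cE$;
\item[(P2)] the law of the first $n_*$ non-zero increments of $\Pi X$ is within $1/n_*$, in total variation, of that of simple random walk (SRW) on $\Z^k$.
\end{itemize}

\begin{lem}\label{lem:proj}
For every $n_*$ there are $d_0$ and $\e_0>0$ such that an $n_*$-admissible map exists whenever $d\ge d_0$. If also $P(X_1=e)\le\e_0$ for all $e$, there is such a map $\Pi_0$, with all $\Pi_0e_i\ne0$, which stays $n_*$-admissible when any one $\Pi_0e_i$ is replaced by another unit vector.
\end{lem}

\begin{proof}
Fix a small $\e$, and $t$ with $(1-\kappa)^t\le\e$. Let $H$ be the set of coordinates that are used in the first $t$ steps with probability at least $\e$. Then $|H|\le t/\e$, which is $o(d)$. For large $d$, every step therefore uses a coordinate outside $H$ with conditional probability at least $\kappa$. So the law $\nu$ of the first such step satisfies $\nu(e)\le2\e$. For the second claim take instead $\e_0=\e$ and $H=\emptyset$.

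As long as the steps outside $H$ use distinct coordinates, each one leads to a coset of $\Z^H$ not visited before. Hence the first $n_*$ of them can be coupled with i.i.d.\ samples from $\nu$, with failure probability at most $4\e n_*^2$. Put $\Pi e_i=0$ for $i\in H$, and let the other $\Pi e_i$ be independent uniform unit vectors. For each unit vector $f$, the mass $\nu(\Pi^{-1}f)$ has mean $1/(2k)$ and variance at most $4\e$. The number of directions mapped to $f$ is binomial with parameters $d-|H|$ and $1/k$. For small $\e$ and large $d$, some choice of $\Pi$ satisfies (P1) and (P2) with room to spare. Changing one $\Pi e_i$ moves mass at most $4\e$.
\end{proof}

From now on $\Pi$ is $n_*$-admissible, and $n_*$ will be chosen last. The fibers of $\Pi$ are called \emph{columns} and are identified with points of $\Z^k$. By (P1), each step leads to any prescribed neighboring column with conditional probability at least $c_0=\kappa/(2k)$. For fixed $n$, the law of the sequence of columns visited until the $n$-th new one tends to its analogue for SRW as $n_*\to\infty$. We call this the \emph{SRW approximation}.

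\subsection{Copies and cut times}

Let $(\zeta_u)_{u\ge0}$ be i.i.d., where each $\zeta_u$ consists of an i.i.d.\ sequence of cookie stacks and an independent i.i.d.\ sequence of uniform variables. For $s\ge0$ we build a walk $X^s$ from the origin, the \emph{copy started at $s$}. It carries an \emph{index}, which starts at $s$ and goes up by one whenever the walk enters a new column. While the index is $u$, each newly visited site receives the next unused stack of $\zeta_u$, and each step is sampled from the current cookie with the next unused uniform variable of $\zeta_u$. Every copy has law $P$.

Let $\tau^s_u$ be the time at which the index of $X^s$ reaches $u$. It is finite by (P1). Put $Z^s_u=\Pi X^s_{\tau^s_u}$, and drop the superscript when $s=0$. Thus $Z^s_s,Z^s_{s+1},\dots$ lists the columns in order of discovery, and $|Z^s_u|\le u-s$. We write $Z^s[s,u)=\{Z^s_j:s\le j<u\}$, and similarly for closed intervals. The path $X^s$ up to index $u$ is determined by $\zeta_s,\dots,\zeta_{u-1}$. Let $\cF_u=\sigma(\zeta_0,\dots,\zeta_{u-1})$.

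For $s\le u\le t$, call $u$ a \emph{cut time for $(s,t)$} if the following equivalent conditions hold.
\begin{itemize}
\item[(a)] $X^s$ does not visit the columns $Z^s[s,u)$ between indices $u$ and $t$.
\item[(b)] $Z^s_u+Z^u_j\notin Z^s[s,u)$ for $u\le j\le t$.
\item[(c)] Between indices $u$ and $t$, the path $X^s$ is a translate of $X^u$.
\item[(d)] $Z^s_j-Z^s_u=Z^u_j$ for $u\le j\le t$.
\end{itemize}
Indeed, $X^s$ and the translate of $X^u$ make the same moves until they enter $Z^s[s,u)$. This gives (a)$\Leftrightarrow$(b)$\Rightarrow$(c)$\Rightarrow$(d). Also (d)$\Rightarrow$(b), since the $Z^s_j$ are distinct.

A \emph{window of length $w$} is an integer interval $[i,i+w]$. We say that $[s,t]$ is \emph{$w$-regular} if for all $s\le s_1\le s_2\le t$:
\begin{itemize}
\item[(R1)] every window of length $w$ in $[s_2,t]$ contains a common cut time for $(s_1,t)$ and $(s_2,t)$;
\item[(R2)] $|Z^{s_1}_j-Z^{s_1}_i|\ge(j-i)^{0.3}$ whenever $s_1\le i$ and $i+w\le j\le t$.
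\end{itemize}
This property passes to subintervals and to larger $w$.

\subsection{The main estimates and the proof of Theorem~\ref{th:hd}}

\begin{thm}\label{th:H}
There is an absolute constant $n_0$ such that, if $n_*$ is large enough in terms of $\kappa$, the following hold for all $n\ge n_0$.
\begin{itemize}
\item[(H1)] $\sup_xP(|Z_n-x|\le n^{0.4})\le n^{-\alpha}$.
\item[(H2)] $P([0,n]\text{ is not $\lceil n/100\rceil$-regular})\le n^{-\theta}$.
\item[(H3)] If $A\subset\Z^k$ is finite, $|A\cap B(z,s)|\le s^{30}$ for all $s\ge n$, and $|A\cap B(z,n)|\ge(n/2)^{30}$, then
\[
\sum_{y\in A\cap B(z,3n)}P(y+Z_j\notin A\text{ for }1\le j\le n)\ge2n^{15}.
\]
\end{itemize}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{th:hd}]
Choose $n_*$ by Theorem~\ref{th:H} and $d_0$ by Lemma~\ref{lem:proj}. By (H2) and the Borel--Cantelli lemma, for all large $n$ there is a cut time for $(0,n)$ in $[n/2,0.6n]$. So between indices $0.6n$ and $n$ the walk avoids $Z[0,n/2)$. It follows that every column is visited finitely often.
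\end{proof}

We prove Theorem~\ref{th:H} by induction on $n$. The constants are chosen in the order $k,n_0,n_1,n_2,n_*$. We take $n_0$ to be a large multiple of $100$ for which Lemma~\ref{lem:srw} applies.

\section{Recovery from self-intersections}\label{sec:rec}

Throughout this section we assume that (H1)--(H3) hold for all lengths in $[n_0,n)$. We show that up to index $n$ the walk consists of long pieces of copies, separated by a few short episodes.

\subsection{Good intervals}

Let $f_1$ be the first basis vector of $\Z^k$. Call $u\in(s,t]$ a \emph{gate for $(s,t)$} if it is a cut time for $(s,t)$, if $Z^s_u-Z^s_{u-1}=f_1$, and if
\begin{equation}\label{gate}
|Z^s_j-Z^s_i|\ge(j-i)^{0.1}\qquad\text{for }s\le i\le u\le j\le t.
\end{equation}
The interval $[s,t]$ is \emph{$m$-good} if it is $m$-regular and each window of length $m$ in it contains a gate for $(s,t)$. Then $[s,t']$ is also $m$-good for $t'\le t$.

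\begin{lem}\label{lem:good}
If $m\ge C$ and $N<n$, then $P([0,N]\text{ is not $m$-good})\le Nm^{-\theta/3}$.
\end{lem}

\begin{proof}
\textit{Step 1.} We claim that a $2w$-regular interval $[s,t]$ is $w$-regular if all its subintervals of length at most $5w$ are.

Take $s_1\le s_2$ and a window $[i,i+w]\subset[s_2,t]$. For $r=1,2$ put $s_r'=s_r$ if $s_r\ge i-2w$. Otherwise let $s_r'\in[i-2w,i]$ be a cut time for $(s_r,t)$. Let $t'=\min(t,i+3w)$. The window contains a common cut time $u$ for $(s_1',t')$ and $(s_2',t')$, so $Z^{s_r}$ and $Z^u$ have the same increments on $[u,t']$. If $t'<t$, then $(s_r,t)$ and $(u,t)$ have a common cut time in $[u,u+2w]\subset[u,t']$, and the increments agree up to $t$. This is (R1). For (R2) with $w\le j-i<2w$, replace $s_1$ by $s_1'$ in the same way.

The interval $[0,N]$ is trivially $w$-regular for $w>N$. Use the claim at the scales $w'=2^lw\le N$, with (H2) at length $\min(100w',N)$. A union bound gives
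\begin{equation}\label{reg}
P([0,N]\text{ is not $w$-regular})\le CNw^{-\theta},\qquad w\ge n_0,\quad N<n .
\end{equation}

\textit{Step 2.} For $L=2^ln_0$, let $\mathcal G_{u,L}$ be the event that $(u-L,u+L)$ has a gate $u'\in[u-n_0/2,u]$. If $[s,t]\supset[u-L,u+L]$ is $(L/10)$-regular, then $u'$ is also a gate for $(s,t)$. Indeed, $Z^s$ and $Z^{u-L}$ have the same increments on $[u-0.9L,t]$. This gives the direction $f_1$, and \eqref{gate} for $j-i\le L/10$; the other pairs are covered by (R2). Moreover $Z^s$ and $Z^{u'}$ have the same increments on $[u',u+L]$ and on $[u'+L/10,t]$, so $u'$ is a cut time.

By (H2) we get $P(\mathcal G_{u,2L})\ge P(\mathcal G_{u,L})-(4L)^{-\theta}$ when $4L<n$. By Lemma~\ref{lem:srw}(i) and the SRW approximation, $P(\mathcal G_{u,n_0})\ge1/(4k)$. Hence $P(\mathcal G_{u,L})\ge1/(5k)$ whenever $2L<n$.

\textit{Step 3.} We may assume $N\ge m$. Take $L=2^ln_0\in[\sqrt m/2,\sqrt m]$. Each window of length $m$ contains $c\sqrt m$ disjoint intervals $[u-L,u+L]$, and the corresponding events are independent. Combine this with Step~2 and with \eqref{reg} for $w=L/10$.
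\end{proof}

\subsection{Runs and episodes}

Fix $\e\in(0,1]$ and $L\in[n^\e,n]$, and put
\[
m=\lfloor L^{\gamma/300}\rfloor,\qquad L_+=(10L)^4 .
\]
An index $u\ge1$ is \emph{successful} if it is a cut time for $(0,u+m)$. For any $u\ge1$ define the stopping time
\[
b(u)=\min\big\{t\ge u+m:\ [u,t]\text{ is not $m$-good, or }\dist(Z_u+Z^u_t,Z[0,u))\le m^{0.4}\big\}.
\]
Let $b_0=1$, let $u_i$ be the first successful index that is at least $b_{i-1}$, and let $b_i=b(u_i)$. The $i$-th \emph{round} is $[b_{i-1},b_i)$, with $0$ added to the first round. The $i$-th \emph{run} is $[u_i+m,b_i)$, and the $i$-th \emph{episode} is $[b_{i-1}-1,u_i+m]$. All of these are cut off at $n$. Every step $[j,j+1]$ lies in a run or in an episode. The definitions give the following facts.
\begin{itemize}
\item[(F1)] Between indices $u_i$ and $b_i-1$ the walk is a translate of $X^{u_i}$. If the run is non-empty, then $[u_i,b_i-1]$ is $m$-good.
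\item[(F2)] Columns of different runs are at distance greater than $m^{0.4}$.
\item[(F3)] Between indices $j\le j'$ of one run, the projected path has diameter at most $2(j'-j+m)$. (Use a cut time in $[j-m,j]$.)
\end{itemize}

Call $Z$ \emph{$(L,J_0)$-localized} if, for each ball of radius $s\ge L$, the indices $j\le n$ with $Z_j$ in the ball can be covered by $J_0$ intervals of length $s^4$. Trivially $Z$ is $(n,1)$-localized.

\begin{prop}\label{pr:rec}
Fix $\e$, $Q$ and $J_0$. There is $J=J(\e,Q)$ such that, if $n$ is large in terms of $\e,Q,J_0,\kappa$, the following holds outside an event of probability $n^{-Q}$. If $Z$ is $(L,J_0)$-localized, then
\begin{itemize}
\item[(a)] every interval of length $L_+$ meets at most $J$ rounds;
\item[(b)] every episode has length at most $m^{240}$, and during it the projected walk stays within distance $m^8$ of its starting column.
\end{itemize}
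\end{prop}

\begin{proof}
\textit{Step 1. Three probability estimates.} Call $u$ \emph{early} if
\[
b(u)\le\min(n,u+L_+)\quad\text{and}\quad|Z[0,u)\cap B(Z_u,2L_+)|\le L^{20}.
\]
The second condition is $\cF_u$-measurable, and it holds for all $u\le n$ if $Z$ is localized. By Lemma~\ref{lem:good} and (H1), since $k$ is large,
\[
P(u\text{ is early}\mid\cF_u)\le L_+m^{-\theta/3}+L_+L^{20}m^{-\alpha}\le L^{-10}.
\]
Suppose $Z$ is localized and a window of length $L_+$ meets more than $J$ rounds. Then it contains $J-1$ early indices, each at least the value of $b$ at the previous one. By successive conditioning, this happens somewhere with probability at most $(n+1)((L_++1)L^{-10})^{J-1}$. For large $J$ this proves (a).

Next let $a_u=P(u\text{ is successful}\mid\cF_u)$. Success at $u$ is $\cF_{u+m}$-measurable. Along a residue class modulo $m$, from any starting index, $\exp(\sum a_u)$ times the indicator of no success so far is a supermartingale. So outside an event of probability $nme^{-\log^2n}$,
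\begin{equation}\label{streak}
\sum_{u\in I}a_u\le m\log^2n\quad\text{for every interval $I\subset[1,n]$ without successful indices.}
\end{equation}

Finally, for $t_0\le n$ let $\Gamma(t_0)$ be the set of columns $Z_j$ with $j\le t_0$ in a run. Let $G(t_0)\subset\Gamma(t_0)$ consist of those for which $j$, lying in run $i$, is a gate for $(u_i,\min(t_0,b_i-1))$. Both sets are $\cF_{t_0}$-measurable. By \eqref{gate} and (F2), each $g\in G(t_0)$ has at most two neighbors in $\Gamma(t_0)$. Let $g'$ be its first neighbor outside $\Gamma(t_0)$, in some fixed order. From time $\tau_{t_0}$ on, call the first visit to each $g\in G(t_0)$ a \emph{trial}, and say it is \emph{won} if the next step leads to column $g'$. Each trial is won with conditional probability at least $c_0$. So outside an event of probability $Cn^2e^{-c\log^2n}$,
\begin{equation}\label{trials}
\text{for all $t_0$ and all $N\ge\log^2n$, at least $c_0N/2$ of the first $N$ trials are won,}
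\end{equation}
whenever there are that many trials. The rest of the proof is deterministic.

\textit{Step 2. Counting.} Fix an episode $[t_0,t_1]$. Put $A=Z[0,t_1]$ and $\Gamma=\Gamma(t_0)$, and let
\[
\Es(y)=P(y+Z'_j\notin A\text{ for }1\le j\le m),
\]
where $Z'$ is an independent process with the law of $Z$ and $A$ is held fixed. Then $\Es(Z_u)\le a_u$ for $1\le u\le t_1$. By localization and (a), each ball of radius $10L$ is visited in at most $J_0J$ rounds. Hence \eqref{streak} gives, for every $z$,
\begin{equation}\label{mass}
\sum_{y\in(A\setminus\Gamma)\cap B(z,10L)}\Es(y)\le J_0J(m\log^2n+m)+2\le m^2 .
\end{equation}
Similarly, (F1) and (R2) give
\begin{equation}\label{runs}
|\Gamma\cap B(z,s)|\le J_0J((2s)^{10/3}+1)\le s^4\qquad\text{for }m^{0.3}\le s\le10L .
\end{equation}

Let $\lambda(z)$ be the least integer $\lambda\ge n_0$ such that $|A\cap B(z,s)|\le s^{30}$ for all real $s\ge\lambda$. By localization $\lambda(z)\le L+1$. If $\lambda=\lambda(z)>n_0$, then $|A\cap B(z,\lambda)|\ge(\lambda/2)^{30}$. In particular $\lambda<n$, and (H3) applies at length $\lambda$. By (H1), extending the horizon from $\lambda$ to $m$ costs at most $(3\lambda)^{30}\sum_{j>\lambda}(4j)^{30}j^{-\alpha}\le1$ in the sum. Thus
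\begin{equation}\label{heavy}
\sum_{y\in A\cap B(z,3\lambda)}\Es(y)\ge\lambda^{15}.
\end{equation}
Comparing with \eqref{mass} and \eqref{runs} shows that
\begin{equation}\label{sparse}
\lambda(z)\le m\qquad\text{for every }z .
\end{equation}

\textit{Step 3. Thin points.} Call $z$ \emph{thin} if $|\Gamma\cap B(z,s)|\le(10s)^{10}$ for $1\le s\le10L$. We claim that there is an absolute constant $c_*>0$ such that every thin $z\in A\setminus\Gamma$ satisfies
\begin{equation}\label{thin}
\sum_{y\in(A\setminus\Gamma)\cap B(z,3m)}\Es(y)\ge c_* .
\end{equation}
If $\lambda(z)>n_0$, this follows from \eqref{heavy}, because $\lambda^{15}\ge(30\lambda)^{10}+1$.

Suppose $\lambda(z)=n_0$. There is a constant $t_*$ such that SRW from $z$ visits $A$ after time $t_*$ with probability at most $1/4$. By Lemma~\ref{lem:srw}(ii) it visits $\Gamma$ by time $t_*$ with probability at most $1/2$. So with probability at least $1/4$ its last visit to $A$ occurs by time $t_*$ and lies in $A\setminus\Gamma$. Hence there is $y\in(A\setminus\Gamma)\cap B(z,t_*)$ from which SRW never returns to $A$ with probability at least $2c_*:=1/(4t_*+4)$. Choose a constant $t_{**}\ge t_*+n_0$ with $\sum_{j>t_{**}}(2j)^{30}j^{-\alpha}\le c_*/2$. The SRW approximation up to index $t_{**}$, and (H1) afterwards, give $\Es(y)\ge c_*$.

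\textit{Step 4. Long paths meet thin points.} We claim that every nearest-neighbor path in $\Z^k$ of diameter at least $7m$ contains a thin point which lies outside $\Gamma$ or in $G(t_0)$. By \eqref{runs}, thinness has to be checked only for $s<m^{0.3}$.

A point at distance greater than $m^{0.3}$ from $\Gamma$ is thin. If the path has no such point, then by (F2) it stays within $m^{0.3}$ of a single run. Take two of its points at distance at least $7m$. By (F3), their nearest columns in the run have indices differing by at least $2m$. So there is a gate $u$ strictly between these indices. Let $\Gamma^-$ and $\Gamma^+$ be the columns of the run with index below and above $u$. The function $\dist(\cdot,\Gamma^-)-\dist(\cdot,\Gamma^+)$ is non-positive at one of the two points and non-negative at the other. Hence it lies in $[-1,1]$ at some point $z$ of the path.

By \eqref{gate}, $\dist(\Gamma^-,\Gamma^+)\ge2$, so $z=Z_u$ or $z\notin\Gamma$. If $Z_j\in\Gamma^\pm\cap B(z,s)$, then $Z_j$ is within $2s+1$ of $\Gamma^\mp$, and \eqref{gate} gives $|j-u|\le(2s+1)^{10}$. Other runs do not meet $B(z,s)$. So $z$ is thin, which proves the claim. The same use of \eqref{gate} shows that $g'$ is thin for every $g\in G(t_0)$.

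\textit{Step 5. Conclusion.} Let $z_0=Z_{t_0}$. Suppose that the projected walk leaves $B(z_0,m^8)$ during the episode, and stop it when it does. Let $\mathcal N$ be a maximal set of thin points of $(A\setminus\Gamma)\cap B(z_0,L)$ with mutual distances greater than $6m$. By \eqref{mass} and \eqref{thin}, $|\mathcal N|\le m^2/c_*$.

If a trial at $g$ is won before the stop, then $g'$ is a thin point of $A\setminus\Gamma$, so $g$ is within $7m$ of $\mathcal N$. By \eqref{runs} there are at most $Cm^6$ such $g$. By \eqref{trials} there are then at most $Cm^6$ trials before the stop.

On the other hand, the stopped path crosses at least $m^7/60$ shells around $z_0$, of width $7m$ and at mutual distances at least $40m$. By Step~4, each crossing contains a trial or a point within $6m$ of $\mathcal N$. Thus $m^7/60\le Cm^6$, which is false. So the walk stays in $B(z_0,m^8)$. By \eqref{sparse} this ball contains at most $m^{240}$ points of $A$, which proves (b).
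\end{proof}

Runs are defined in the same way for each copy. A \emph{common stretch} of $X^{s_1}$ and $X^{s_2}$ is an interval $[t,t']$ which lies in a run of each. The successful indices $s_1',s_2'$ that start these runs are at most $t-m$, and $[\min(s_1',s_2'),t']$ is $m$-regular. By (F1), the two paths are therefore translates of each other on $[t,t']$. Moreover, every window of length $m$ in $[t,t']$ contains a common cut time for $(s_1,t')$ and $(s_2,t')$.

\begin{cor}\label{cor:S}
Take $L=n$ and fix $Q$. For large $n$ there is an event $\cS_n$ of probability at least $1-n^{-Q}$ on which the following hold. For all $s_1\le s_2\le n$, all but $n^\gamma$ of the steps in $[s_2,n]$ lie in a common stretch of $X^{s_1}$ and $X^{s_2}$. Also,
\begin{equation}\label{S}
|Z^s_t-Z^s_u-Z^u_t|\le n^\gamma\qquad\text{for all }0\le s\le u\le t\le n .
\end{equation}
\end{cor}

\begin{proof}
Apply Proposition~\ref{pr:rec} with $\e=J_0=1$ and exponent $Q+2$ to each $X^s$, $s\le n$, on $[s,s+n]$. For any two copies at most $2Jm^{240}$ steps are outside common stretches. By (b) and (F3), every increment of either $Z$ process has size at most $2m^8$. Finally $8Jm^{248}\le n^\gamma$.
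\end{proof}

We let $n_1$ be the threshold for $n$ in Corollary~\ref{cor:S} when $Q=k$. It depends only on $\kappa$.

\section{Proof of Theorem~\ref{th:H}}\label{sec:ind}

For any fixed $n_2$, the estimates (H1)--(H3) hold for $n_0\le n\le n_2$ once $n_*$ is large. This follows from Lemma~\ref{lem:srw}(iii),(iv) and the SRW approximation. For (H2), apply part (iii) to each copy separately, and note that two sets of density greater than $1/2$ in a window must meet.

Now let $n>n_2$, and assume (H1)--(H3) for lengths in $[n_0,n)$. Then $P(\cS_j^c)\le j^{-k}$ for $n_1\le j\le n$. In this section constants may depend on $n_1$, and $n_2$ is taken large in terms of them. \emph{Dyadic} means a power of two, and $\|\cdot\|_p$ is the $L^p$ norm.

\subsection{Mean and variance}

\begin{lem}\label{lem:dyadic}
Let $p\ge2$. Let $U^s_t$ be a random vector given by a function of $(\zeta_s,\dots,\zeta_{t-1})$ that depends only on $t-s$, and write $U=U^0$. Suppose that $\|U_1\|_p\le C$ and $\|U_t-U_{t/2}-U^{t/2}_t\|_p\le Ct^{0.1}$ for dyadic $2\le t\le n$. Then for dyadic $t'\le t\le n$ and unit vectors $v$, with a new constant $C$,
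\begin{gather*}
\|U_t-EU_t\|_p\le C\sqrt t,\qquad\Big|\frac{EU_t}t-\frac{EU_{t'}}{t'}\Big|\le Ct'^{-0.9},\\
\Big|\Big(\frac{\Var(v\cdot U_t)}t\Big)^{1/2}-\Big(\frac{\Var(v\cdot U_{t'})}{t'}\Big)^{1/2}\Big|\le Ct'^{-0.4}.
\end{gather*}
\end{lem}

\begin{proof}
Repeated halving writes $U_t$ as a sum of $t/t'$ i.i.d.\ copies of $U_{t'}$ plus errors. For each dyadic $h\in(t',t]$ there are $t/h$ i.i.d.\ errors, each of norm at most $Ch^{0.1}$. The total error has mean at most $Ct\,t'^{-0.9}$. By the Marcinkiewicz--Zygmund inequality its centered part has norm at most $C\sum_h(t/h)^{1/2}h^{0.1}\le C\sqrt t\,t'^{-0.4}$. All three bounds follow, the first by taking $t'=1$.
\end{proof}

Take $p=4/\gamma$, so that $p\le k$. The error $Z_t-Z_{t/2}-Z^{t/2}_t$ is always at most $2t$, so the lemma applies to $Z$ by \eqref{S}. Let $\beta=EZ_t/t$ for the largest dyadic $t\le n$. By Lemma~\ref{lem:srw}(v) and the SRW approximation, $\Var(v\cdot Z_{t'})\ge ct'$ for any fixed large $t'$, with $c$ absolute. Choose $t'$ so that the term $Ct'^{-0.4}$ is negligible. For all dyadic $t\in[C,n]$ and unit vectors $v$ we obtain
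\begin{equation}\label{mom}
\|Z_t-\beta t\|_p\le C\sqrt t,\qquad\Var(v\cdot Z_t)\ge ct,\qquad P\big(v\cdot(Z_t-\beta t)\ge c\sqrt t\big)\ge c .
\end{equation}
The last bound follows from the second and fourth moment bounds by the Paley--Zygmund argument, since $|EZ_t-\beta t|\le Ct^{0.1}$.

\subsection{Proof of (H1)}
Take a dyadic $t\in[n^{0.8},2n^{0.8})$ and let $N=\lfloor n/t\rfloor$. On $\cS_n$, the point $Z_n$ is within $n^{0.4}$ of $\sum_{r<N}Z^{rt}_{(r+1)t}+Z^{Nt}_n$, a sum of independent terms. By \eqref{mom}, the characteristic function of $Z_t$ has modulus at most $\exp(-ct\|y\|^2)$ for $\|y\|\le c/\sqrt t$. Esseen's inequality \cite{Ess68} bounds the probability of any ball of radius $2\sqrt t$ by $Ct^{k/2}$ times the integral of the modulus of the characteristic function over this region. For our sum this is at most $CN^{-k/2}$. Hence
\[
P(|Z_n-x|\le n^{0.4})\le Cn^{-k/10}+n^{-k}\le n^{-\alpha}.
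\]

\subsection{Proof of (H2)}
By (H1), now known up to length $n$, we have $|Z^i_j|>(j-i)^{0.4}$ for all $i+\sqrt n\le j\le n$, outside an event of probability $n^{2-\alpha/2}$. Assume this and $\cS_n$. The total exceptional probability is less than $n^{-\theta}$. By \eqref{S},
\begin{equation}\label{sep}
|Z^s_j-Z^s_i|\ge(j-i)^{0.3}\qquad\text{for }s\le i,\quad i+\sqrt n\le j\le n,
\end{equation}
which gives (R2).

For (R1), a window of length $\lceil n/100\rceil$ in $[s_2,n]$ contains a common stretch $[t,t']$ of length $2\sqrt n$. So it contains a common cut time $u\le t'-\sqrt n$ for $(s_1,t')$ and $(s_2,t')$. For $r=1,2$, $s_r\le i<u$ and $t'<j\le n$, the bounds \eqref{S} and \eqref{sep} give
\[
|Z^{s_r}_u+Z^u_j-Z^{s_r}_i|\ge n^{0.15}-n^\gamma>0 .
\]
Thus $u$ is a cut time for both $(s_1,n)$ and $(s_2,n)$.

\subsection{Proof of (H3)}

We first show that the walk can enter a half-space at polynomial cost, unless its drift points the other way.

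\begin{lem}\label{lem:half}
Let $T\in[C,n]$ be dyadic, and let $v$ be a unit vector with $v\cdot\beta\ge-T^{-0.6}$. Then for some $j\le T$,
\begin{equation}\label{half}
P\big(v\cdot Z_i\ge k^{-1/2}\text{ for }1\le i\le j,\ \ v\cdot Z_j\ge T^{0.4}\big)\ge T^{-3}.
\end{equation}
\end{lem}

\begin{proof}
Let $T_1$ be the constant of Lemma~\ref{lem:srw}(vi). For any fixed $T_2$, the bound holds for $T_1\le T\le T_2$ by the SRW approximation. Take $T_2\ge T_1^2$ large, and argue by induction for $T>T_2$.

By \eqref{mom}, $v\cdot Z_{T/2}\ge2T^{0.4}$ with probability at least $c$. Intersect this event with $\cS_{T/2}$, and let $u$ minimize $v\cdot Z_u$ on $[0,T/2]$. By \eqref{S}, the copy $Z^u$ satisfies $v\cdot Z^u_i\ge-T^\gamma$ for $u\le i\le T/2$, and $v\cdot Z^u_{T/2}\ge T^{0.4}$. A union bound over $u$ gives $j''\le T/2$ with
\begin{equation}\label{half2}
P\big(v\cdot Z_i\ge-T^\gamma\text{ for }i\le j'',\ \ v\cdot Z_{j''}\ge T^{0.4}\big)\ge c/T .
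\end{equation}
Take a dyadic $T'\in[\sqrt T,2\sqrt T)$. Since $v\cdot\beta\ge-T'^{-0.6}$, the bound \eqref{half} holds for $T'$ with some $j'\le T'$. That event is independent of the event in \eqref{half2} for the copy $Z^{j'}$. Together with $\cS_T$ they imply the event in \eqref{half} with $j=j'+j''$, because $T'^{0.4}\ge2T^\gamma+1$. Its probability is thus at least $cT'^{-3}T^{-1}-T^{-k}\ge T^{-3}$.
\end{proof}

Let $A$ and $z$ be as in (H3). Put
\[
M=\lceil n^{90/\alpha}\rceil,\qquad r=(2M)^\gamma,\qquad T\in[r^3,2r^3)\text{ dyadic},\qquad\rho=T^3 .
\]
Let $h(x)$ be the Euclidean distance from $x$ to $A$, and $y(x)$ a nearest point of $A$. For $x\notin A$ let $v(x)=(x-y(x))/h(x)$. Define
\begin{align*}
W&=\{x\in B(z,2n):\ \rho<h(x)\le\rho+2r,\ \ v(x)\cdot\beta\ge-T^{-0.6}\},\\
g(x)&=P\big(h(x+Z_j)>\rho-r\text{ for }0\le j\le M\big).
\end{align*}

\textit{Step 1. Leaving the $\rho$-neighborhood of $A$.} Fix $x_0\in A\cap B(z,n)$. With probability at least $1/2$ the following all hold:
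\begin{itemize}
\item $\cS_{2M}$;
\item $\|Z^u_{u+T^2}-\beta T^2\|\le T^{1.2}$ for all $u\le M$;
\item $h(x_0+Z_j)>\rho$ for $M\le j\le2M$.
\end{itemize}
Indeed, by \eqref{mom} the second fails with probability at most $CMT^{-0.2p}\le C/M$. By (H1) the third fails with probability at most $2M(3n)^{30}M^{-\alpha}$.

On this event let $u\in[1,M]$ be the least index such that $h(x_0+Z_j)>\rho$ for all $j\in[u,2M]$. Put $x=x_0+Z_u$ and $h=h(x)$. By \eqref{S}, $|Z_u-Z_{u-1}|\le1+r$, so $\rho<h\le\rho+2r$. Also by \eqref{S}, $h(x+Z^u_{u+j})>\rho-r$ for $0\le j\le M$. If $v(x)\cdot\beta<-T^{-0.6}$, then
\[
\|x+Z^u_{u+T^2}-y(x)\|^2\le h^2-2h(T^{1.4}-T^{1.2})+T^4<(h-3r)^2\le(\rho-r)^2,
\]
a contradiction. So $x\in W$. Since $Z_u$ and $Z^u$ are independent, summing over $x_0$, $u$ and $x$ gives
\begin{equation}\label{last}
\tfrac12(n/2)^{30}\le\sum_{x_0}\sum_{u=1}^M\sum_{x\in W}P(x_0+Z_u=x)\,g(x)\le M\sum_{x\in W}g(x).
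\end{equation}

\textit{Step 2. Starting from $A$.} Fix $x\in W$, and write $y,h,v$ for its data. Take $j$ from Lemma~\ref{lem:half}. Consider the event in \eqref{half}, the independent event that the copy $Z^j$ does what is required in $g(x)$, and $\cS_{2M}$. On their intersection, for $1\le i\le j$,
\[
\|y+Z_i-x\|^2\le h^2-2h\,v\cdot Z_i+T^2<h^2,
\]
so $y+Z_i\notin A$. For $i=j$ the same bound gives $\|y+Z_j-x\|\le h-5r$. For $j\le i\le M$, the point $y+Z_i$ is then within Euclidean distance $h-4r\le\rho-2r$ of $x+Z^j_i$, so it is not in $A$ either. Therefore
\[
P(y+Z_i\notin A\text{ for }1\le i\le M)\ge T^{-3}g(x)-(2M)^{-k}.
\]

Each $y(x)$ lies in $B(z,3n)$, and each $y$ arises from at most $C\rho^k\le Cn^2$ points $x\in W$. Also $MT^3\le n$. By \eqref{last}, the sum of these probabilities over $y\in A\cap B(z,3n)$ is at least $cn^{27}-1$. By (H1), extending the horizon from $M$ to $n$ costs at most $(3n)^{30}(4n)^{30}\sum_{j>M}j^{-\alpha}\le1$. This proves (H3), and with it Theorem~\ref{th:H}.\qed

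\section{Proof of Theorem~\ref{th:clt}}\label{sec:clt}

Now $d$ and the environment are fixed, and constants may depend on them. Let $\mathcal P$ consist of the map $\Pi_0$ of Lemma~\ref{lem:proj} and its modifications at one coordinate. Theorem~\ref{th:H} applies to every $\Pi\in\mathcal P$. Any two maps in $\mathcal P$ have a coordinate function in common, and $|x|\le2d\max_{\Pi\in\mathcal P}|\Pi x|$ for $x\in\Z^d$. We say that events hold \emph{with overwhelming probability} (w.o.p.) if they fail with probability $O(n^{-Q})$ for every $Q$.

\subsection{Comparing index and time}

\begin{lem}\label{lem:local}
For every $\Pi\in\mathcal P$ and $\e\in(0,1)$, w.o.p.:
\begin{itemize}
\item[(i)] between consecutive indices in $[0,n]$, the path $\Pi X$ has diameter at most $n^\e$;
\item[(ii)] on every window of length $n^\e$ in $[0,n]$, each coordinate of $Z$ varies by at least $n^{\e/8}$.
\end{itemize}
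\end{lem}

\begin{proof}
Fix $Q$. Suppose $Z$ is $(L,J_0)$-localized and the conclusions of Proposition~\ref{pr:rec} hold. A ball of radius $s\in[\sqrt L,L]$ is visited in at most $J_0J$ rounds. In each of them, the indices outside the run lie in an interval of length $m^{240}\le s^4$. By (R2), the indices of the run at which $Z$ is in the ball also lie in an interval of length $s^4$. So $Z$ is $(\sqrt L,2J_0J)$-localized. Start from $L=n$ and iterate a bounded number of times. Outside an event of probability $Cn^{-Q}$, the conclusions of Proposition~\ref{pr:rec} then hold for $L=n^{\e/4}/10$. Now (i) follows from (b) and (F3).

Since $L_+=n^\e$, every window of length $n^\e$ contains a piece of a run of length $cn^\e$. Hence it contains an interval $[u,u+N]$, with $N=n^{\e/2}$, on which $Z$ is a translate of $Z^u$. Split this interval into blocks of dyadic length $t\asymp N^{3/4}$. By \eqref{mom}, the copy on a block moves a given coordinate by at least $c\sqrt t$ with probability at least $c$, independently for different blocks. By Corollary~\ref{cor:S} at length $N$, w.o.p.\ that coordinate of $Z^u$ varies by at least $c\sqrt t-N^\gamma\ge N^{1/4}$. A union bound over $u$ gives (ii).
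\end{proof}

\begin{lem}\label{lem:time}
For every $\Pi\in\mathcal P$ and $\e>0$, w.o.p.\ $\tau_{u+1}-\tau_u\le n^\e$ for all $u<n$.
\end{lem}

\begin{proof}
We may assume $\e<1/2$. Let $\Phi_t(x)$ be the value of $\varphi$ at the state of the next cookie at $x$ at time $t$. For every $x_0$, the process
\[
X_t-t\bar D+\sum_x(\Phi_t(x)-\Phi_0(x))
\]
is a martingale, and if $\bar D=0$ so is
\[
\|X_t-x_0\|^2-t+2\sum_x(x-x_0)\cdot(\Phi_t(x)-\Phi_0(x)).
\]
Use the first if $\bar D\ne0$ and the second otherwise. By optional stopping, the expected exit time from a ball of radius $r$ is at most $Cr^{d+2}$, whatever the starting point and the current states. So the exit time has an exponential tail on this scale. With $\e_1=\e/(2d+4)$, w.o.p.\ the walk has diameter at least $n^{\e_1}$ in every time interval of length $n^\e$ in $[0,n]$.

In such an interval, some $\Pi'\in\mathcal P$ sees a diameter of at least $n^{\e_1}/(2d)$. Indices are at most $n$ up to time $n$, so Lemma~\ref{lem:local} applies. By part (i) with exponent $\e_1/4$, the interval covers a window of $\Pi'$-indices of length $n^{\e_1/2}$. By part (ii), a coordinate shared by $\Pi'$ and $\Pi$ varies by at least $n^{\e_1/16}$. By part (i) for $\Pi$ with exponent $\e_1/20$, the $\Pi$-index increases during the interval. Applying this with $n^2$ and $\e/2$ in place of $n$ and $\e$ proves the lemma.
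\end{proof}

\subsection{The limit theorems}

Fix $\Pi\in\mathcal P$, and put $U^s_t=(X^s_{\tau^s_t},\tau^s_t)\in\Z^{d+1}$ and
\[
\Delta_n=\max_{0\le s\le u\le t\le n}|U^s_t-U^s_u-U^u_t| .
\]
Two copies have the same $U$ increments on a common stretch. By Corollary~\ref{cor:S}, and Lemma~\ref{lem:time} for each copy, $\Delta_n\le Cn^{2\gamma}$ w.o.p. Lemma~\ref{lem:time} at all lengths $N\ge n$ gives $P(\tau_n>N^2)\le C_QN^{-Q}$, so $\|\tau_n\|_8\le Cn^2$. Since $\Delta_n\le6\max_s\tau^s_n$, we get $\|\Delta_n\|_4\le Cn^{2\gamma}$.

Thus Lemma~\ref{lem:dyadic} applies with $p=4$ at all dyadic lengths. Along dyadic $t$, the ratio $EU_t/t$ converges to some $\bar U=(\bar x,\bar\tau)$ with $\bar\tau\ge1$, and the covariance of $U_t/\sqrt t$ converges to a matrix $\Sigma'$.

Take a dyadic $t\asymp n^{0.9}$. Each interval $[0,j]$ with $j\le n$ splits into $\lfloor j/t\rfloor$ blocks of length $t$ and at most $\log_2t$ shorter aligned dyadic blocks. Let $M_n$ be the maximum of $|U^s_{s+h}-EU_h|$ over all aligned dyadic blocks $[s,s+h]\subset[0,n]$ with $h\le t$. Then $EM_n^4\le\sum_h(n/h)Ch^2\le Cnt$. Consequently
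\[
\max_{j\le n}\Big|U_j-j\bar U-\sum_{r<\lfloor j/t\rfloor}\big(U^{rt}_{(r+1)t}-EU_t\big)\Big|\le Cn^{0.1}(\Delta_n+t^{0.1})+CM_n\log n,
\]
and the right side has $L^4$ norm $o(\sqrt n)$. The summands are i.i.d.\ and centered, with fourth moments $O(t^2)$.

It follows that $\|U_n-n\bar U\|_4\le C\sqrt n$, so $U_n/n\to\bar U$ almost surely. By Donsker's theorem for triangular arrays, $(U_{\lfloor ns\rfloor}-ns\bar U)/\sqrt n$ converges in law to Brownian motion with covariance $\Sigma'$. The gaps $\tau_{u+1}-\tau_u$ are negligible by Lemma~\ref{lem:time}. Inverting the time change gives the law of large numbers with $v_0=\bar x/\bar\tau$. It also gives the invariance principle, with
\[
a\cdot\Sigma a=\frac1{\bar\tau}\lim_{t\text{ dyadic}}\frac{\Var\big(a\cdot(X_{\tau_t}-v_0\tau_t)\big)}t,\qquad a\in\R^d .
\]
Being limits for $X$ itself, $v_0$ and $\Sigma$ do not depend on $\Pi$.

\subsection{Non-degeneracy}

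Let $a\ne0$. We can choose $\Pi\in\mathcal P$ so that $a\cdot e$ is not constant on $\cE_1=\cE\cap\Pi^{-1}f_1$. Indeed, if it is constant for $\Pi_0$, reassign to $f_1$ a direction on which it takes a different value. If $a\cdot\Sigma a=0$, then Lemma~\ref{lem:dyadic} shows that the variance above is $O(t^{0.2})$.

Call a step of $X[0,\tau_t]$ a \emph{bridge} if it lies in $\cE_1$ and the parts of the path before and after it have disjoint projections. Condition on the projected path up to $\tau_t$, which determines $\tau_t$ and the positions of the bridges, and on all the other steps. Changing the bridges within $\cE_1$ translates the pieces between them, and these pieces stay disjoint. The probability of a path is the product, over sites, of the probabilities of their exit sequences, and a bridge is the last exit from its site. So the bridges are conditionally independent, and each takes every value in $\cE_1$ with probability at least $\kappa/d$.

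The variance is therefore at least $c$ times the expected number of bridges. Every gate for $(0,t)$ is entered by a bridge. By Lemma~\ref{lem:good} with $m=t^{1/4}$, the expected number of gates is at least $ct^{3/4}$. This contradiction shows that $\Sigma$ is positive definite.\qed

\appendix

\section{Estimates for simple random walk}

Let $S$ be SRW on $\Z^k$, two-sided where needed. Let $\sigma_j$ be the time at which $(S_t)_{t\ge0}$ finds its $j$-th new point, with $\sigma_0=0$. In this appendix $Z_j=S_{\sigma_j}$, and cut times are defined by condition (a) of Section~\ref{sec:col}.

\begin{lem}\label{lem:srw}
The following hold if $k$ is a large multiple of $200$, and $n$ is large in terms of $k$.
\begin{itemize}
\item[(i)] With probability at least $1/(3k)$, some $u\in[n/2,n]$ is a gate for $(0,2n)$.
\item[(ii)] If $0\notin\Gamma$ and $|\Gamma\cap B(0,s)|\le(10s)^{10}$ for $1\le s\le t$, then $S$ visits $\Gamma$ by time $t$ with probability at most $1/2$.
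\item[(iii)] Outside an event of probability $n^{3-k/5}$, the following hold. We have $\sigma_n\le2n$. In every window of length $\lceil n/100\rceil$ in $[0,n]$, at least $80\%$ of the indices are cut times for $(0,n)$. Finally, $|Z_j-Z_i|\ge(j-i)^{0.3}$ for $i+n/100\le j\le n$.
\item[(iv)] \textup{(H1)} holds with bound $n^{-\alpha}/2$, and \textup{(H3)} holds with bound $3n^{15}$.
\item[(v)] $Z_n/\sqrt n$ converges in law to a non-degenerate isotropic Gaussian vector.
\item[(vi)] There is $T_1$ such that, for all $T\ge T_1$ and all unit vectors $v$, \eqref{half} holds for some $j\le T$ with bound $2T^{-3}$.
\end{itemize}
\end{lem}

\begin{proof}
Summing the coordinates in $40$ equal groups maps $S$ to SRW on $\Z^{40}$ and does not increase the $\ell^1$ norm. So, uniformly in $k$,
\[
\sup_xP(S_t=x)\le\min\{1/(2k),\,Ct^{-20}\},\qquad P(|S_t|<t^{0.1})\le Ct^{-16}.
\]
For fixed $t$ the second probability tends to $0$ as $k\to\infty$. Dominated convergence gives (ii) for large $k$, and also
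\begin{equation}\label{two}
P\big(|S_j-S_{-i}|\ge(i+j)^{0.1}\text{ for all }i,j\ge0\big)\ge0.9 .
\end{equation}
On this event $S(-\infty,0)$ and $S[0,\infty)$ are disjoint. In particular the range grows at a deterministic rate of at least $0.9$, by the law of large numbers for the range. Donsker's theorem then gives (v).

For (i), shift \eqref{two} to time $n$. By symmetry the event holds together with $S_n-S_{n-1}=f_1$ with probability at least $0.9/(2k)$. Then $n=\sigma_u$ for a gate $u$, since differences of indices are at most differences of times. Moreover $u\ge n/2$ with probability tending to one.

For (iii), put $\ell=\sqrt n$. The events $S[t-\ell,t)\cap S[t,t+\ell]=\emptyset$ have probability at least $0.9$ and are $2\ell$-dependent. By Hoeffding's inequality they occur with density at least $0.8$ in every time interval of length at least $n/100$ in $[0,2n]$, except with probability $e^{-c\sqrt n}$. A loop longer than $\ell$ occurs by time $2n$ with probability at most $Cn^{2-k/4}$. Without such loops, each of these times is a first visit after which the earlier points are avoided up to time $2n$. This gives the first two claims. The third follows from $P(|S_t|\le t^{0.3})\le Ct^{-k/5}$.

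For (iv), the bound $n\le\sigma_n\le2n$ gives $P(|Z_n-x|\le n^{0.4})\le Cn^{1-k/10}+n^{3-k/5}$. Now let $A$ and $z$ be as in (H3). From any point of $A\cap B(z,n)$, the walk avoids $A$ after time $n$ with probability at least $1/2$. Decomposing at the last visit to $A$,
\[
\tfrac12(n/2)^{30}\le(n+1)\sum_{y\in A\cap B(z,2n)}P(y+S_t\notin A\text{ for all }t\ge1).
\]

For (vi), we have $v\cdot S_{T-1}\ge T^{0.4}$ with probability at least $c$. Decomposing at the minimum of $v\cdot S$, we find $t<T$ such that, with probability at least $c/T$, the process $v\cdot S$ stays non-negative up to time $t$ and ends at or above $T^{0.4}$. Put in front a step $f$ with $v\cdot f\ge k^{-1/2}$, and stop when $v\cdot S$ first reaches $T^{0.4}$. This happens at a new point, whose index is at most $T$. Some value of the index therefore has probability at least $c/T^2$.
\end{proof}

\end{document}
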